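\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\setlist[enumerate]{leftmargin=24pt,itemsep=0pt,topsep=2pt,label=\textnormal{(\roman*)}}

\title{\bf\large Building higher powers from blocks of consecutive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification: Primary 11D41; Secondary 11B25, 11B30.

Key words: arithmetic Kakeya conjecture, block of consecutive integers, Erd\H{o}s--Graham problem, perfect power, zero-sum sequence.}}

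\begin{abstract}
We have two aims: to obtain infinitely many perfect powers of any given exponent from a fixed number of disjoint blocks of consecutive integers, and to estimate how many blocks this takes. Erd\H{o}s and Graham asked when a product of disjoint blocks can be a power. Ulas, Bauer and Bennett, and Bennett and van Luijk constructed squares from short blocks, and Ska\l{}ba obtained higher powers by leaving the number of blocks free. We prove that, for each exponent $\ell\geq 3$, every sufficiently long list of bounded lengths is realised by infinitely many collections of disjoint blocks whose product is an $\ell$th power.

If the lengths are at most $K$ and $\ell$ is large, then $\ell^{O(\log\log K)}$ blocks suffice. The exponent in this bound comes from the arithmetic Kakeya problem, and the connection runs in both directions. For blocks of length $k$ that grow linearly at distinct rates, the least number whose product is a constant multiple of an $\ell$th power is $\ell^{\theta_k+o(1)}$, where $1-1/\theta_k$ is exactly the arithmetic Kakeya exponent for $k$-term progressions.
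\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this paper is to build perfect powers of arbitrary exponent from a fixed number of disjoint blocks of consecutive integers, and to estimate the number of blocks required. The subject starts with the theorem of Erd\H{o}s and Selfridge \cite{ErSe} that a product of two or more consecutive positive integers is never a perfect power. Erd\H{o}s and Graham \cite{ErGr} went on to ask when the product of several disjoint blocks can be a power. They suggested that a fixed number of blocks, each of length at least four, might give only finitely many squares.

Most of the later work concerns squares. Ulas \cite{Ul} refuted the suggestion with blocks of length four, and he conjectured that any length will do once the number of blocks is large. Bauer and Bennett \cite{BaBe} showed that three blocks of length four are enough, Bennett and van Luijk \cite{BeLu} dealt with length five, and Y\i ld\i z and G\"urel \cite{YiGu} found examples with lengths six and seven. Tengely and Ulas \cite{TeUl} studied the analogous question for arithmetic progressions.

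Less is known about higher exponents. Ska\l{}ba \cite{Sk1} showed that blocks of a fixed length produce many powers when the number of blocks is left free (see also \cite{Sk2}). The work closest to ours is the appendix to Yudin's recent paper \cite{Yu}, which constructs perfect powers of any exponent from a fixed number of distinct factorials with linear arguments. For blocks of length at least four and exponent at least three, we know of no earlier infinite family with a fixed number of blocks. Here we provide such families for every exponent and for arbitrary, possibly unequal, lengths. The number of blocks that we need grows only polynomially with the exponent.

We state the existence theorem first and the quantitative theorems afterwards. Throughout, $\ell\geq 3$ is an integer, and
\[
B_k(x)=x(x+1)\dotsm(x+k-1).
\]
For positive rationals $p$ and $q$, we write $p\sim q$ if $p/q$ is the $\ell$th power of a rational.

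\subsection{Perfect powers}

Fix positive integers $k_1,k_2,\dots,k_r$ and a positive rational $c$, and consider the equation
\begin{equation}\label{eq:main}
B_{k_1}(x_1)B_{k_2}(x_2)\dotsm B_{k_r}(x_r)=cy^\ell .
\end{equation}

\begin{definition}
A \emph{block} of length $k$ is a set of $k$ consecutive positive integers. A \emph{disjoint solution} of \eqref{eq:main} consists of positive integers $x_1,x_2,\dots,x_r$ and a positive rational $y$ that satisfy the equation, and for which the blocks $\{x_i,x_i+1,\dots,x_i+k_i-1\}$ are pairwise disjoint.
\end{definition}

The case $c=1$, in which $y$ is necessarily an integer, is the one raised by Erd\H{o}s and Graham. It is included in our first main result.

\begin{maintheorem}\label{thm:A}
For each $\ell\geq 3$ and $K\geq 1$ there is an integer $r_0$ with the following property. Suppose that $r\geq r_0$, that $1\leq k_i\leq K$ for $i=1,2,\dots,r$, and that $c$ is the $g$th power of a positive rational, where $g=\gcd(\ell,k_1,k_2,\dots,k_r)$. Then \eqref{eq:main} has infinitely many disjoint solutions.
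\end{maintheorem}

Theorem~\ref{thm:A} is proved in Section~\ref{sec:AB}. Notice that $r_0$ does not depend on $c$, and that $c$ is unrestricted when $g=1$. Our arguments also apply to $\ell=2$, the setting of Ulas's conjecture, but squares are not our subject and we make no attempt to be economical there.

A small example shows the kind of identity involved. We have
\begin{equation}\label{eq:example}
\begin{split}
&B_2(6t+2)B_2(8t+3)B_2(10t+4)B_2(15t+5)B_2(24t+8)B_2(40t+15)\\
&\qquad=2\bigl(120(2t+1)(3t+1)(5t+2)(8t+3)\bigr)^3,
\end{split}
\end{equation}
because each of the four linear factors on the right divides exactly three of the six factors on the left. Three widely spaced values of $t$ give eighteen disjoint blocks whose product is a cube. Behind \eqref{eq:example} lies the set $\{40,45,48,60\}$, in which the difference of any two elements divides them both. Sets of this type were used by Heath-Brown \cite{HB}. For longer blocks, pairs must be replaced by arithmetic progressions, and we need many progressions that cover few points.

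\subsection{The number of blocks}

Covering few points by progressions with many different common differences is the arithmetic Kakeya problem of Katz and Tao \cite{KaTa}. We use one of the formulations given by Green and Ruzsa \cite{GrRu}.

\begin{definition}
Let $F_k(N)$ be the least size of a set of integers that contains $k$-term arithmetic progressions with $N$ different common differences. We define
\[
\sigma_k=\lim_{N\to\infty}\frac{\log F_k(N)}{\log N}\quad\text{and}\quad \theta_k=\frac{1}{1-\sigma_k}.
\]
\end{definition}

We check in Section~\ref{sec:kakeya} that the limit exists and that $\theta_k\leq k$. The \emph{arithmetic Kakeya conjecture} asserts that $\sigma_k\to1$ as $k\to\infty$. Green and Ruzsa \cite[Theorem~1.2]{GrRu} proved that there is an absolute constant $c_0>0$ with $\sigma_k\leq 1-c_0/\log\log k$ for all large $k$, so $\theta_k=O(\log\log k)$.

Let $r_0(K,\ell)$ be the least positive integer $r_0$ for which Theorem~\ref{thm:A} holds. Our second main result bounds it by a polynomial in either variable when the other is fixed.

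\begin{maintheorem}\label{thm:B}
We have
\[
r_0(K,\ell)\leq 2\min\bigl\{\ell^5K^{2\ell+2},\,K^4\ell^{2K+3}\bigr\}.
\]
Furthermore, $r_0(K,\ell)\leq \ell^{2\theta_K+3+o(1)}$ as $\ell\to\infty$ with $K$ fixed.
\end{maintheorem}

Theorem~\ref{thm:B} is also proved in Section~\ref{sec:AB}. The appearance of $\theta_K$ is explained by identities like \eqref{eq:example}, for which we can find the exact order of growth.

\begin{definition}
A \emph{linear family} of size $r\geq1$ is a list of polynomials $\alpha_it+\beta_i\in\mathbb{Z}[t]$, for $i=1,2,\dots,r$, with distinct positive leading coefficients, such that $\prod_iB_k(\alpha_it+\beta_i)$ is a constant multiple of an $\ell$th power in $\mathbb{Q}[t]$. We denote the least size of a linear family by $L(k,\ell)$.
\end{definition}

As in the example, $\ell$ widely spaced values of $t$ turn a linear family of size $r$ into $\ell r$ disjoint blocks whose product is an $\ell$th power.

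\begin{maintheorem}\label{thm:C}
For each fixed $k\geq2$,
\[
(\ell/k)^{\theta_k}\leq L(k,\ell)\leq \ell^{\theta_k+o(1)},
\]
where the lower bound holds for all $\ell$ and the upper bound holds as $\ell\to\infty$. Consequently, the arithmetic Kakeya conjecture is true if and only if for every $A>0$ there is a length $k$ such that $L(k,\ell)>\ell^A$ for all large $\ell$.
\end{maintheorem}

Theorem~\ref{thm:C} is proved in Section~\ref{sec:C}. For example, $\theta_2=2$, so $L(2,\ell)=\ell^{2+o(1)}$. The sums--differences inequality of \cite{KaTa} gives $F_3(N)\geq N^{6/11}$, so $L(3,\ell)\geq(\ell/3)^{11/5}$.

Theorem~\ref{thm:C} concerns linear families only. We do not determine the least $r$ for which \eqref{eq:main} has infinitely many disjoint solutions, and we prove no finiteness theorem for small $r$. Section~\ref{sec:poly} gives weaker lower bounds that apply to other polynomial families.

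\section{Segments and configurations}\label{sec:config}

All our identities come from the following planar objects.

\begin{definition}
A \emph{segment} of length $k$ is a triple of integers $(a,b,d)$. Its \emph{points} are $(a+j,b+jd)$, for $j=0,1,\dots,k-1$, and its \emph{slope} is $d$. A \emph{configuration} is a nonempty finite set of segments of length $k$, with distinct slopes, such that the number of segments through each point of $\mathbb{Z}^2$ is a multiple of $\ell$. We denote the least number of segments in a configuration by $\rho(k,\ell)$.
\end{definition}

Translations of $\mathbb{Z}^2$ take configurations to configurations. So does the shear $(p,q)\mapsto(p,q+np)$, which adds the integer $n$ to every slope.

\begin{lemma}\label{lem:identity}
Let $(a_e,b_e,d_e)$, for $e=1,2,\dots,n$, be a configuration. Let $u$ and $v$ be integers for which each $D_e=u+vd_e$ is nonzero, and define
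\[
X_e(m)=\frac{m+ua_e+vb_e}{D_e}\quad\text{and}\quad \Pi=D_1D_2\dotsm D_n.
\]
Then there is a polynomial $G\in\mathbb{Z}[m]$ with $\prod_eB_k(X_e(m))=G(m)^\ell/\Pi^k$.
\end{lemma}
\begin{proof}
Observe that
\[
D_e(X_e(m)+j)=m+u(a_e+j)+v(b_e+jd_e).
\]
Hence $\Pi^k\prod_eB_k(X_e(m))$ is the product, over all $(p,q)\in\mathbb{Z}^2$, of $(m+up+vq)^{\nu(p,q)}$, where $\nu(p,q)$ is the number of segments through $(p,q)$. Each exponent is a multiple of $\ell$.
\end{proof}

We give two explicit configurations. The first uses the standard parametrisation of a $k$-term progression by $k$ variables in which the $j$th term does not involve the $j$th variable, familiar from the generalised von Neumann inequality (see \cite{GrTa}, for instance).

\begin{lemma}\label{lem:box}
We have $\rho(k,\ell)\leq\ell^k$.
\end{lemma}
\begin{proof}
For $\omega=(\omega_0,\omega_1,\dots,\omega_{k-1})\in\{0,1,\dots,\ell-1\}^k$, consider the segment with
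\[
a=0,\qquad b=-\sum_{i=0}^{k-1}i\omega_i\ell^i,\qquad d=\sum_{i=0}^{k-1}\omega_i\ell^i.
\]
The slopes are distinct because expansions in base $\ell$ are unique. The point of this segment with first coordinate $j$ has second coordinate $\sum_i(j-i)\omega_i\ell^i$, which does not depend on $\omega_j$. The segments through any given point therefore fall into classes of size $\ell$.
\end{proof}

The second configuration is efficient when $\ell$ is small. It comes from the $\ell$-dimensional array with entries $m+\prod_i(T_i+j_i)$, in which every line parallel to an axis is an arithmetic progression. For $\ell=3$ this array has the form of the triple Hadamard products that Karpenkov, Short, van Son, and Zabolotskii use to describe integer hypertilings \cite[Theorems~C and~D]{KSSZ}.

\begin{lemma}\label{lem:array}
We have $\rho(k,\ell)\leq\ell k^{\ell-1}$.
\end{lemma}
\begin{proof}
Let $T_1,T_2,\dots,T_\ell$ be positive integers, to be chosen shortly. Map the cube $\{0,1,\dots,k-1\}^\ell$ to $\mathbb{Z}^2$ by
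\[
(j_1,j_2,\dots,j_\ell)\longmapsto\Bigl(\sum_i j_i,\ \prod_i(T_i+j_i)\Bigr).
\]
Choose a direction $h$, fix $j_i$ for $i\neq h$, and let $j_h$ vary. This line of the cube is mapped bijectively onto the points of a segment of slope $\prod_{i\neq h}(T_i+j_i)$. There are $\ell k^{\ell-1}$ such lines. Their slopes are distinct as polynomials in $T_1,T_2,\dots,T_\ell$, so we can choose the $T_i$ to make them distinct as integers. Each element of the cube lies on exactly $\ell$ lines. Hence the number of segments through a point of $\mathbb{Z}^2$ is $\ell$ times the number of its preimages.
\end{proof}

\section{Configurations from Kakeya sets}\label{sec:kakeya}

For large $\ell$, much smaller configurations can be extracted from efficient arithmetic Kakeya sets. We first record the elementary properties of $\sigma_k$ that we need.

\begin{lemma}\label{lem:sigma}
The limit $\sigma_k$ exists, and $F_k(N)\geq N^{\sigma_k}$ for all $N\geq 1$. Also, $\sigma_k\leq\sigma_{k+1}$ and $\sigma_k\leq1-1/k$.
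\end{lemma}
\begin{proof}
Suppose that finite sets $A$ and $A'$ contain $k$-term progressions with $N$ and $N'$ different common differences, respectively. For a large integer $M$, the set $\{a+Ma':a\in A,\,a'\in A'\}$ contains $k$-term progressions with $NN'$ different common differences. Hence $F_k(NN')\leq F_k(N)F_k(N')$. Since $F_k$ is nondecreasing, it follows that
\[
F_k(N)\leq F_k(N_0)^{\lceil\log N/\log N_0\rceil},\quad\text{for $N,N_0\geq2$.}
\]
The limit $\sigma_k$ therefore exists and equals $\inf_{N\geq2}\log F_k(N)/\log N$, which proves the first statement.

Clearly $F_k(N)\leq F_{k+1}(N)$. Finally, the construction of Lemma~\ref{lem:box}, with any integer $n\geq 2$ in place of $\ell$, shows that $F_k(n^k)\leq kn^{k-1}$.
\end{proof}

We also use a theorem of van Emde Boas and Kruyswijk \cite{EmKr} (see \cite[Theorem~1.1]{AGP} for a proof). It states that, in a finite abelian group $H$ of exponent $\ell$, every sequence of at least $\ell(1+\log(|H|/\ell))$ elements has a nonempty subsequence with sum zero. Zero-sum theorems of this kind also feature in \cite{Yu}.

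\begin{theorem}\label{thm:rho}
For fixed $k\geq1$, we have $\rho(k,\ell)\leq\ell^{\theta_k+o(1)}$ as $\ell\to\infty$.
\end{theorem}
\begin{proof}
Fix $\sigma$ with $\sigma_k<\sigma<1$, and let
\[
N=\bigl\lceil(k\ell(1+\log\ell))^{1/(1-\sigma)}\bigr\rceil.
\]
When $\ell$ is large, there is a set $A$ of at most $N^\sigma$ integers that contains progressions $b_e,b_e+d_e,\dots,b_e+(k-1)d_e$, for $e=1,2,\dots,N$, with the $d_e$ distinct. The points of the $N$ segments $(0,b_e,d_e)$ all lie in the set $\{0,1,\dots,k-1\}\times A$, which has size $n\leq kN^\sigma$.

Regard the indicator functions of these segments as elements of $H=(\mathbb{Z}/\ell\mathbb{Z})^n$. We have
\[
\ell(1+\log(|H|/\ell))\leq \ell n(1+\log\ell)\leq k\ell(1+\log\ell)N^\sigma\leq N.
\]
Hence some nonempty set of the segments has sum zero in $H$, and this set is a configuration. Thus $\rho(k,\ell)\leq N$. The result follows on letting $\sigma$ tend to $\sigma_k$.
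\end{proof}

\section{Completing a block}\label{sec:complete}

In this section we fix $k$ and write $s=\ell\rho(k,\ell)$. We show that a block whose first term is given by \emph{any} nonconstant polynomial can be completed to an $\ell$th power by $s-1$ further blocks, provided that the variable is confined to a suitable residue class.

We rely on the theorem of Green and Tao \cite[Theorem~1.2]{GrTa} that every set of primes of positive relative upper density contains arbitrarily long arithmetic progressions. The idea of combining primes in progression with the Chinese remainder theorem, so as to align a Kakeya set with the multiples of its common differences, appears in \cite{GrRu}.

\begin{lemma}\label{lem:complete}
Let $f\in\mathbb{Z}[t]$ be nonconstant with positive leading coefficient, let $\Sigma$ be a finite set of positive rationals, and let $M$ be a positive integer. Then there are polynomials $g_1,g_2,\dots,g_{s-1}\in\mathbb{Q}[t]$, a positive integer $q$ coprime to $M$, and an integer $t_0$ such that
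\begin{enumerate}
\item the $g_i$ have the same degree as $f$, and their leading coefficients are positive, distinct, and not in $\Sigma$;
\item each $g_i(t)$ is an integer whenever $t\equiv t_0\pmod q$;
\item $B_k(f)\prod_iB_k(g_i)$ is an $\ell$th power in $\mathbb{Q}[t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=\rho(k,\ell)$ and choose a configuration $(a_e,b_e,d_e)$, for $e=1,2,\dots,n$. After a translation and a shear we can assume that $(a_1,b_1,d_1)=(0,0,0)$. Then $d_e\neq0$ for $e\geq2$, so the polynomials
\[
h_e(t)=d_e(f(t)+a_e)-b_e,\quad\text{for $e=2,3,\dots,n$,}
\]
are nonconstant.

Let $P$ be the set of primes $p$ such that every $h_e$ has a root modulo $p$. This set contains all but finitely many of the primes that split completely in the splitting field of $h_2h_3\dotsm h_n$. By the Chebotarev density theorem, it has positive relative lower density. Let $\alpha$ be the leading coefficient of $f$. Remove from $P$ the finitely many primes that divide $M$ or divide the denominator of $\lambda/\alpha$ for some $\lambda\in\Sigma$.

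By the theorem of Green and Tao, there are positive integers $u$ and $v$ such that $u+vd\in P$ for every integer $d$ with $|d|\leq\max_e|d_e|$. Define $D_e$, $X_e$, and $\Pi$ as in Lemma~\ref{lem:identity}. The $D_e$ are distinct primes, and $D_1=u$. A short calculation gives
\[
X_1(uf)=f\quad\text{and}\quad X_e(uf)=f+a_e-\frac{vh_e}{D_e},\quad\text{for $e\geq2$.}
\]
Let $q=D_2D_3\dotsm D_n$. By the Chinese remainder theorem, there is an integer $t_0$ with $D_e\mid h_e(t_0)$ for all $e\geq2$. Then every $X_e(uf(t))$ is an integer when $t\equiv t_0\pmod q$.

Now let $w_1=0$, let $w_2,w_3,\dots,w_\ell$ be positive integers, and define
\[
Y_{i,e}=X_e\bigl((u+w_i\Pi)f\bigr)=X_e(uf)+\frac{w_i\Pi}{D_e}f,\quad\text{for $1\leq i\leq\ell$ and $1\leq e\leq n$.}
\]
These $s$ polynomials take integer values when $t\equiv t_0\pmod q$, and $Y_{1,1}=f$. We take the other $s-1$ to be the $g_i$, so (ii) holds. By Lemma~\ref{lem:identity},
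\[
\prod_{i,e}B_k(Y_{i,e})=\Bigl(\Pi^{-k}\prod_{i=1}^\ell G\bigl((u+w_i\Pi)f\bigr)\Bigr)^{\ell},
\]
which gives (iii).

It remains to arrange (i). The leading coefficient of $Y_{i,e}$ is $\alpha(u+w_i\Pi)/D_e$, and for fixed $i$ these numbers are distinct. For $i=1$ and $e\geq2$ they avoid $\Sigma$, because $u/D_e$ has denominator $D_e$. We choose $w_2,w_3,\dots,w_\ell$ in turn, each so large that the new leading coefficients exceed all the earlier ones and all the elements of $\Sigma$.
\end{proof}

Because $q$ can be taken coprime to any given integer, several blocks can be completed at once. These blocks may overlap or even coincide.

\begin{theorem}\label{thm:complete}
Let $f_1,f_2,\dots,f_N\in\mathbb{Z}[t]$ have the same positive degree and positive leading coefficients, and let $\Sigma$ be a finite set of positive rationals. Then there are $N(s-1)$ polynomials $g_i\in\mathbb{Q}[t]$ of that degree, with distinct positive leading coefficients outside $\Sigma$, and a residue class of integers on which they all take integer values, such that
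\[
\prod_{j}B_k(f_j)\prod_iB_k(g_i)
\]
is an $\ell$th power in $\mathbb{Q}[t]$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:complete} to $f_1,f_2,\dots,f_N$ in turn. At each step, let $M$ be the product of the earlier moduli and enlarge $\Sigma$ by the leading coefficients already obtained. The resulting moduli are pairwise coprime, so the $N$ residue classes intersect in a residue class.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:AB}

For each length $k$, let $s_k=\ell\rho(k,\ell)$. The following terminology helps us to assemble solutions from smaller ones.

\begin{definition}
A finite list of lengths \emph{attains} a positive rational $c$ if, for every $T$, there are pairwise disjoint blocks with those lengths whose elements all exceed $T$ and have product $\sim c$.
\end{definition}

If two lists attain $c$ and $c'$, then their concatenation attains $cc'$, since we can place the second collection of blocks beyond the first. If $k_1,k_2,\dots,k_r$ attains $c$, then \eqref{eq:main} has infinitely many disjoint solutions.

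\begin{lemma}\label{lem:pieces}
Let $h$, $k$, and $\gamma$ be positive integers, and let $N_{h,k}=\tfrac12\ell h(h-1)(s_k-1)$.
\begin{enumerate}
\item The list of $s_k$ copies of $k$ attains $1$.
\item The list of $\ell(s_k-1)$ copies of $k$ attains $1$.
\item The list of one copy of $h$ and $N_{h,k}$ further copies of $k$ attains $\gamma^h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider polynomials of the same positive degree with distinct positive leading coefficients. Their values, and the absolute differences between their values, tend to infinity with $t$. For large $t$ in a residue class on which they are integers, they are therefore the first terms of disjoint blocks with large elements.

For (i), apply Theorem~\ref{thm:complete} with $N=1$, $f_1=t$, and $\Sigma=\{1\}$, and use the blocks that start at $t$ and at the $g_i(t)$. For (ii), apply it with $f_1=f_2=\dotsb=f_\ell=t$, and use only the blocks that start at the $g_i(t)$.

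For (iii), let $z=\gamma t^\ell$. The case $h=1$ is immediate, so suppose that $h\geq2$. For $j=0,1,\dots,h-2$, let $n_j=h-1-j$ and
\[
U_j=B_k(k(z+j)+1),\qquad V_j=B_k(k(z+j)).
\]
Then $U_j/V_j=(z+j+1)/(z+j)$, so $B_h(z)=z^h\prod_j(U_j/V_j)^{n_j}$. For positive integers $t$, it follows that
\begin{equation}\label{eq:telescope}
B_h(z)\sim\gamma^h\prod_{j=0}^{h-2}U_j^{n_j}V_j^{(\ell-1)n_j}.
\end{equation}
Apply Theorem~\ref{thm:complete}, with $\Sigma=\{\gamma\}$, to the list in which $k(z+j)+1$ occurs $n_j$ times and $k(z+j)$ occurs $(\ell-1)n_j$ times, for each $j$. This list has $\tfrac12\ell h(h-1)$ terms, so we obtain $N_{h,k}$ polynomials $g_i$. By \eqref{eq:telescope}, we have
\[
B_h(z)\prod_iB_k(g_i(t))\sim\gamma^h
\]
for all large $t$ in the residue class provided by the theorem. The polynomials $z$ and $g_i$ have degree $\ell$ and distinct positive leading coefficients, so the blocks are eventually disjoint.
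\end{proof}

We can now prove the first two main theorems together.

\begin{proof}[Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $S=\max\{s_1,s_2,\dots,s_K\}$. We will show that Theorem~\ref{thm:A} holds with
\begin{equation}\label{eq:r0}
r_0=2\ell K^4S^2.
\end{equation}
Suppose that $r\geq r_0$. Let $E$ be the set of lengths that occur among $k_1,k_2,\dots,k_r$, and let $r_h$ be the number of times that $h\in E$ occurs. Choose $k\in E$ with $r_k\geq r/K$.

By hypothesis $c\sim\gamma^g$ for some positive rational $\gamma$, and on multiplying $\gamma$ by an $\ell$th power we can assume that it is an integer. Since $g$ is the greatest common divisor of $\ell$ and the elements of $E$, there are nonnegative integers $a_h$ with $\sum_{h\in E}a_hh\equiv g\pmod\ell$.

For $h\in E\setminus\{k\}$, choose $u_h\in\{1,2,\dots,s_h\}$ with $u_h\equiv r_h\pmod{s_h}$; then $u_h\leq r_h$. Choose $u_k\in\{1,2,\dots,\ell\}$ with $u_k\equiv r_k\pmod\ell$. For each $h\in E$, take $u_h$ lists of the type in Lemma~\ref{lem:pieces}(iii). We let one of them attain $(\gamma^{a_h})^h$ and let the others attain $1$. Together these lists attain $c$.

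For $h\neq k$, the number of unused copies of $h$ is $r_h-u_h$. This is a multiple of $s_h$, so these copies attain $1$, by Lemma~\ref{lem:pieces}(i). The number of unused copies of $k$ is
\[
R=r_k-u_k-\sum_{h\in E}u_hN_{h,k},
\]
which is a multiple of $\ell$. As $u_h\leq S$ and $N_{h,k}\leq\tfrac12\ell K^2S$, we have
\[
R\geq 2\ell K^3S^2-S-\tfrac12\ell K^3S^2\geq S^2\geq s_k^2.
\]
The integers $s_k/\ell$ and $s_k-1$ are coprime, and $R/\ell$ exceeds their product. Hence $R/\ell$ is a linear combination of them with nonnegative integer coefficients. By Lemma~\ref{lem:pieces}(i) and (ii), the remaining $R$ copies of $k$ attain $1$. The whole list therefore attains $c$, which proves Theorem~\ref{thm:A}.

Lemmas~\ref{lem:box} and~\ref{lem:array} give $S\leq\min\{\ell^2K^{\ell-1},\ell^{K+1}\}$. Lemma~\ref{lem:sigma} and Theorem~\ref{thm:rho} give $S\leq\ell^{\theta_K+1+o(1)}$ for fixed $K$. Substituting these bounds in \eqref{eq:r0} proves Theorem~\ref{thm:B}.
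\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

For linear families we can do without primes, using instead G\"odel's familiar device for producing pairwise coprime integers.

\begin{lemma}\label{lem:linear}
A configuration with $n$ segments gives rise to a linear family of size $n$.
\end{lemma}
\begin{proof}
Let the segments be $(a_e,b_e,d_e)$. After a shear we can assume that every $d_e$ is positive. Let $u=1$, and let $v$ be a positive multiple of all the differences $d_e-d_{e'}$ with $e\neq e'$. The integers $D_e=1+vd_e$ are pairwise coprime. Indeed, a prime that divides both $D_e$ and $D_{e'}$ divides $v(d_e-d_{e'})$, so it divides $v$, which is impossible.

By the Chinese remainder theorem, there is an integer $m_0$ with $m_0+a_e+vb_e\equiv0\pmod{D_e}$ for all $e$. In the notation of Lemma~\ref{lem:identity}, the polynomials $X_e(m_0+\Pi t)$ belong to $\mathbb{Z}[t]$ and have the distinct positive leading coefficients $\Pi/D_e$. By that lemma, they form a linear family.
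\end{proof}

For example, when $k=4$ and $\ell=3$, the configuration of Lemma~\ref{lem:array} gives a linear family of size $48$. Hence there are infinitely many collections of $144$ disjoint blocks of length four whose product is a cube.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Lemma~\ref{lem:linear} shows that $L(k,\ell)\leq\rho(k,\ell)$, so the upper bound follows from Theorem~\ref{thm:rho}.

For the lower bound, let $\alpha_it+\beta_i$, for $i=1,2,\dots,r$, be a linear family, and let $A$ be the set of roots of $\prod_iB_k(\alpha_it+\beta_i)$. This polynomial has degree $kr$ and each root has multiplicity at least $\ell$, so $|A|\leq kr/\ell$. The roots of $B_k(\alpha_it+\beta_i)$ form a $k$-term progression with common difference $1/\alpha_i$. After we scale $A$ by $\alpha_1\alpha_2\dotsm\alpha_r$, it becomes a set of integers that contains $k$-term progressions with $r$ different common differences. By Lemma~\ref{lem:sigma},
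\[
r^{\sigma_k}\leq F_k(r)\leq |A|\leq kr/\ell,
\]
so $r\geq(\ell/k)^{\theta_k}$.

The two bounds show that $\log L(k,\ell)/\log\ell\to\theta_k$ as $\ell\to\infty$. Since $\sigma_k$ is nondecreasing, it tends to $1$ if and only if $\theta_k$ is unbounded. This gives the final assertion.
\end{proof}

\section{Polynomial families}\label{sec:poly}

The solutions in Theorem~\ref{thm:A} are assembled from polynomial identities, some of them nonlinear. We end by noting two limitations that apply to all identities of this kind.

The first concerns the hypothesis on $c$. Suppose that \eqref{eq:main} holds identically for nonconstant polynomials $x_i\in\mathbb{Q}[t]$ and $y\in\mathbb{Q}[t]$, all with positive leading coefficients. Comparing leading coefficients, we see that $c$ is the $g$th power of a positive rational. The hypothesis in Theorem~\ref{thm:A} is therefore necessary for solutions of this type.

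The second is that the number of blocks must grow with the exponent.

\begin{theorem}\label{thm:lower}
Let $k\geq2$ and let $x_1,x_2,\dots,x_r\in\mathbb{Z}[t]$, not all constant. Suppose that $\prod_iB_k(x_i)$ is a nonzero constant multiple of an $\ell$th power in $\mathbb{Q}[t]$. Then $r>\ell(k-1)/k$. If, in addition, every $x_i$ has degree at most $1$ and the $x_i(t)$ are the first terms of disjoint blocks of length $k$ for all large integers $t$, then $r\geq\ell(\ell+1)/k$.
\end{theorem}
\begin{proof}
Suppose that $x_1$ has the greatest degree $d$. A root of $B_k(x_1)$ of multiplicity $\mu$ is a root of $x_1'$ of multiplicity $\mu-1$. Hence $B_k(x_1)$ has at least $kd-(d-1)$ distinct complex roots. Each has multiplicity at least $\ell$ in $\prod_iB_k(x_i)$, which has degree at most $krd$. Therefore $krd\geq\ell((k-1)d+1)$, and the first statement follows.

For the second statement, let $\tau$ be a root of the product. It is a root of $B_k(x_i)$ for at least $\ell$ indices $i$. The corresponding leading coefficients $\alpha_i$ are positive, and they are distinct, since otherwise two of the blocks would overlap for every $t$. For each of these indices, $B_k(x_i)$ has another root at distance $1/\alpha_i$ from $\tau$. The product thus has at least $\ell+1$ distinct roots, so $kr\geq\ell(\ell+1)$.
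\end{proof}

For fixed $k\geq 2$, the least number of blocks in a polynomial family therefore lies between two powers of $\ell$. We do not know whether nonlinear families can bring it down to a constant multiple of $\ell$.

\begin{thebibliography}{99}

\bibitem{AGP}
W. R. Alford, A. Granville, and C. Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. (2) \textbf{139} (1994), 703--722.

\bibitem{BaBe}
M. Bauer and M. A. Bennett, \emph{On a question of Erd\H{o}s and Graham}, Enseign. Math. (2) \textbf{53} (2007), 259--264.

\bibitem{BeLu}
M. A. Bennett and R. van Luijk, \emph{Squares from blocks of consecutive integers: a problem of Erd\H{o}s and Graham}, Indag. Math. (N.S.) \textbf{23} (2012), 123--127.

\bibitem{EmKr}
P. van Emde Boas and D. Kruyswijk, \emph{A combinatorial problem on finite abelian groups III}, Report ZW 8/69, Mathematisch Centrum, Amsterdam, 1969.

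\bibitem{ErGr}
P. Erd\H{o}s and R. L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{ErSe}
P. Erd\H{o}s and J. L. Selfridge, \emph{The product of consecutive integers is never a power}, Illinois J. Math. \textbf{19} (1975), 292--301.

\bibitem{GrRu}
B. Green and I. Z. Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, Period. Math. Hungar. \textbf{78} (2019), 135--151.

\bibitem{GrTa}
B. Green and T. Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. (2) \textbf{167} (2008), 481--547.

\bibitem{HB}
D. R. Heath-Brown, \emph{The divisor function at consecutive integers}, Mathematika \textbf{31} (1984), 141--149.

\bibitem{KSSZ}
O. Karpenkov, I. Short, M. van Son, and A. Zabolotskii, \emph{Classifying integer tilings and hypertilings}, preprint (2026), arXiv:2601.21445.

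\bibitem{KaTa}
N. H. Katz and T. Tao, \emph{Bounds on arithmetic projections, and applications to the Kakeya conjecture}, Math. Res. Lett. \textbf{6} (1999), 625--630.

\bibitem{Sk1}
M. Ska\l{}ba, \emph{Products of disjoint blocks of consecutive integers which are powers}, Colloq. Math. \textbf{98} (2003), 1--3.

\bibitem{Sk2}
M. Ska\l{}ba, \emph{Products of disjoint blocks of integers being high powers}, Int. J. Number Theory \textbf{15} (2019).

\bibitem{TeUl}
Sz. Tengely and M. Ulas, \emph{On products of disjoint blocks of arithmetic progressions and related equations}, J. Number Theory \textbf{165} (2016), 67--83.

\bibitem{Ul}
M. Ulas, \emph{On products of disjoint blocks of consecutive integers}, Enseign. Math. (2) \textbf{51} (2005), 331--334.

\bibitem{YiGu}
B. Y\i ld\i z and E. G\"urel, \emph{On a problem of Erd\H{o}s and Graham}, Bull. Braz. Math. Soc. (N.S.) \textbf{51} (2020).

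\bibitem{Yu}
F. Yudin, \emph{Square products of factorials and a conjecture of Erd\H{o}s and Graham}, preprint (2026), arXiv:2610.01899.

\end{thebibliography}

\end{document}
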